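\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\uu{\mathbf u}
\def\ww{\mathbf w}
\def\RT{{\rm RT}}
\def\Dih{{\rm Dih}}
\def\cc{\bar\chi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{Words rich with respect to large groups:\\
critical exponent versus number of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recurrent words rich in palindromes contain infinitely many overlaps, whereas the overlap-free Thue--Morse word is $G$-rich for a group $G$ of four symmetries. We determine how far repetitions can be suppressed by enlarging the group. Every almost $G$-rich word, over any alphabet, has arbitrarily long factors of exponent at least $1+\exp(-C\log^2\#G)$. Conversely, for arbitrarily large groups $G$ we construct uniformly recurrent $G$-rich words of critical exponent at most $1+\exp(-c\log^2\#G)$. Here $c$ and $C$ are positive absolute constants. The same quasi-polynomial law governs how closely the occurrences of a factor must cluster in a classical rich word.

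\medskip
\noindent\textit{Keywords:} palindromic richness, group palindromic richness, critical exponent, repetition threshold, return words

\noindent\textit{MSC:} 68R15
\end{abstract}

\section{Introduction}

A word of length $n$ has at most $n+1$ distinct palindromic factors \cite{DJP}, and words attaining this bound are called rich \cite{GJWZ}. Richness is in conflict with avoidance of repetitions: Pelantov\'a and Starosta \cite{PS1} proved that a recurrent rich word contains infinitely many overlaps. The least critical exponent of an infinite rich word has since been found for two \cite{CMR}, three \cite{CMP} and four letters \cite{DMP}. The number $2$ is the exact barrier. It is the asymptotic repetition threshold of rich words \cite{DKP}, and it is the limit of their repetition thresholds as the alphabet grows, see the account in \cite{DMP}.

The conflict led the authors of \cite{PS1} to define richness with respect to a finite group $G$ of morphisms and antimorphisms. They showed that a uniformly recurrent word with language closed under $G$ satisfies, for large $n$,
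\begin{equation}\label{eq:PS}
\mathcal C(n+1)-\mathcal C(n)+\#G\ \geq\ \sum_{\Theta}\bigl(\mathcal P_\Theta(n)+\mathcal P_\Theta(n+1)\bigr).
\end{equation}
Here $\mathcal C$ counts factors, $\mathcal P_\Theta$ counts factors fixed by $\Theta$, and $\Theta$ runs through the involutive antimorphisms of $G$. Such a word is almost $G$-rich precisely when \eqref{eq:PS} is eventually an equality. The Thue--Morse word is $G$-rich for a group of order $4$, so more symmetries can remove the overlaps. The generalized Thue--Morse words are $G$-rich for dihedral groups \cite{St}, and the known rich words of least critical exponent also turned out to be $G$-rich for groups with two antimorphisms \cite{DP,DMP}.

Two questions arise. Does $G$-richness force any repetitions at all once the alphabet is large? If it does, how quickly do they weaken as $G$ grows? We know of no earlier lower bound for $\#G>2$ which is independent of the alphabet.

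In this article we answer both questions. Let $\RT(m)$ be the infimum of the critical exponents of $G$-rich words, taken over all finite alphabets and all groups with $\#G\leq m$. The results above say that $\RT(2)=2$. Our main result, Theorem~\ref{thm:main}, gives for all large $m$
\begin{equation}\label{eq:main}
1+2^{-2(\log_2m+3)^2}\ \leq\ \RT(m)\ \leq\ 1+2^{-(\log_2m)^2/5000}.
\end{equation}
Thus no finite group removes the conflict between richness and avoidance. On the other hand, $\RT(m)-1$ decreases faster than every power of $m$, although a simple example suggests the order $1/m$. We make no attempt to optimize the two constants.

The lower bound is proved in Section~\ref{sec:lower}. It follows from a theorem on clustering of occurrences, which applies to classical rich words as well and is sharp for them in the same sense, see Corollary~\ref{cor:classical}. In Section~\ref{sec:lift} we obtain $G$-rich words from rich words whose letters carry weights in an abelian group. A suitable weighted word is built in Section~\ref{sec:word}, and the pieces are put together in Section~\ref{sec:main}. We close with some open problems.

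\section{Preliminaries}

\subsection{Words and repetitions}

Alphabets are finite. The reversal of a word $x$ is denoted by $\widetilde x=R(x)$. An \textit{occurrence} of a factor is the position at which it starts. The \textit{Parikh vector} of a word lists how many times each letter occurs in it. A set of words is a \textit{prefix code} if none of them is a prefix of another. An infinite word is \textit{uniformly recurrent} if each of its factors occurs infinitely often and with bounded gaps.

The \textit{exponent} of a non-empty word is its length divided by its least period. The \textit{critical exponent} $E(\uu)$ of an infinite word $\uu$ is the supremum of the exponents of its factors. Restricting the supremum to factors of length at least $n$ and letting $n\to\infty$ gives the \textit{asymptotic critical exponent} $E^*(\uu)\leq E(\uu)$. Two occurrences of $x$ at distance $\delta$ span a factor of length $\delta+|x|$ with period $\delta$.

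\subsection{Richness and $G$-richness}

A finite word $x$ is \textit{rich} if it has $|x|+1$ distinct palindromic factors. An infinite word is rich if its factors are. By \cite{DJP}, a word is rich if and only if each non-empty prefix ends with a palindrome which occurs only once in that prefix. We need the following standard consequence.

\begin{lem}\label{lem:reflect}
Let $XP$ be rich, where $P$ is a palindrome occurring only once in $XP$. Then $XP\widetilde X$ is rich.
\end{lem}

\begin{proof}
A prefix $XPY$ ends with the palindrome $\widetilde YPY$. An earlier occurrence of this palindrome would give an earlier occurrence of $P$.
\end{proof}

Throughout, $G$ is a finite group of morphisms and antimorphisms of $\A^*$ containing an antimorphism. Its elements preserve length. The orbit $[x]$ of a word is called its \textit{class}. A \textit{$G$-occurrence} of $x$ is an occurrence of an element of $[x]$. A \textit{$G$-palindrome} is a word fixed by an antimorphism of $G$. A \textit{complete $G$-return word} of $x$ is a factor with exactly two $G$-occurrences of $x$, one as a prefix and one as a suffix.

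In \cite{PS1}, $G$-richness is defined by graphs of symmetries. We only use the following characterization.

\begin{thm}[\cite{PS2}]\label{thm:return}
Let the language of $\uu$ be closed under $G$. The word $\uu$ is $G$-rich (resp.\ almost $G$-rich) if and only if all complete $G$-return words of all non-empty (resp.\ all sufficiently long) factors are $G$-palindromes.
\end{thm}

For $G=\{{\rm Id},R\}$, this property of return words holds in every rich word, whether or not its language is closed under reversal \cite[Propositions 2.3 and 2.4]{BDGZ}.

\section{Repetitions in almost $G$-rich words}\label{sec:lower}

Palindromic return words force the occurrences of some long factors to cluster.

\begin{thm}\label{thm:cluster}
Let $\uu$ be an infinite word in which all complete $G$-return words of all sufficiently long factors are $G$-palindromes. Let $\mu\geq1$ be an integer. Then there are arbitrarily long words $x$ having more than $2^\mu$ $G$-occurrences in a factor of $\uu$ of length $2^{2(\mu+2)^2}|x|$.
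\end{thm}

Put
$$
m=2^\mu,\qquad D=32m^2,\qquad M=D^{\mu+1},\qquad \rho=8mM=2^{2(\mu+2)^2}.
$$
We suppose that the theorem fails. Then there is $n_0$ such that the hypothesis on return words holds for all lengths $n\geq n_0$, and
\begin{equation}\label{eq:sparse}
\text{no word of length $n\geq n_0$ has $m+1$ $G$-occurrences in a factor of length $\rho n$.}
\end{equation}

The \textit{$n$-class} of a position is the class of the factor of length $n$ starting there. A position is \textit{$n$-new} if no earlier position has the same $n$-class. A \textit{stretch of order $n$}, where $n\geq n_0$ is a power of two, is an interval of $4mn$ positions which are all $n$-new. We show that a stretch of large order contains two disjoint stretches of smaller order.

\begin{lem}\label{lem:simple}
Let $\ell\geq Mn_0$ be a power of two and let $x_0$ be a factor of length $\ell$. There is a power of two $n\in[\ell/M,\ell/2]$ and a factor of $x_0$ of length $16m^2n$ in which no class of length $n$ occurs twice.
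\end{lem}

\begin{proof}
Assume the contrary. For $j=1,\dots,\mu+1$ we find a factor $x_j$ of $x_{j-1}$ of length $\ell/D^j$. Put $n=2\ell/D^j$, so that $|x_{j-1}|=16m^2n$. Some class of length $n$ occurs twice in $x_{j-1}$. Hence $x_{j-1}$ contains a $G$-palindrome longer than $n$. Its prefix $x_j$ of length $n/2$ has two disjoint $G$-occurrences in $x_{j-1}$. In the end, $x_{\mu+1}$ has $2m$ $G$-occurrences in $x_0$. Since $|x_0|=M|x_{\mu+1}|$, this contradicts \eqref{eq:sparse}.
\end{proof}

The first step of the next proof is close to the Compatibility Lemma of \cite{DMP}.

\begin{lem}\label{lem:new}
Let $n\geq n_0$ be a power of two, and let $I$ be an interval of at most $(\rho-1)n$ positions. Suppose that $I$ contains $(16m^2-1)n+1$ consecutive positions with distinct $n$-classes, and also the first occurrences of all these classes. Then $I$ contains a stretch of order $n$.
\end{lem}

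\begin{proof}
Regard the sequence of $n$-classes of the positions of $\uu$ as an infinite word. In this word, the factor from an occurrence of a letter to its next occurrence is a palindrome. For letters $y\neq z$, call a \textit{bridge} a factor which starts with one of them, ends with the other, and has neither of them inside. Two successive bridges are the beginning and the end of one such palindrome, so they are reversals of each other. Consequently, there is only one bridge between $y$ and $z$ up to reversal.

Let $z_0,\dots,z_L$ be the given classes, where $L=(16m^2-1)n$. Let $t_k$ be the first occurrence of $z_k$, and let $t_r$ be the smallest of these numbers. We treat the case $L-r\geq L/2$; the other case is symmetric.

For $k>r$, the position $t_k$ ends a bridge from $z_r$ to $z_k$, and this bridge must be $z_rz_{r+1}\cdots z_k$. Therefore $t_k-(k-r)$ is an occurrence of $z_r$, and $t_{k-1}\leq t_k-1$. The sequence $t_k-(k-r)$ is thus non-decreasing. Its values lie in $I$, so by \eqref{eq:sparse} there are at most $m$ of them. Hence it is constant for at least $L/(2m)\geq4mn$ consecutive indices $k$. The corresponding positions $t_k$ are consecutive and $n$-new.
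\end{proof}

\begin{lem}\label{lem:split}
A stretch of order $\ell\geq Mn_0$ contains two disjoint stretches with orders in $[\ell/M,\ell/2]$.
\end{lem}

\begin{proof}
Let the stretch be $[a,a+4m\ell)$ and let $\ell/M\leq n\leq\ell$. Consider a position $j\geq a+\ell$ of the stretch, and suppose that $i$ is the last position before $j$ with the same $n$-class. The factor occupying $[i,j+n)$ is a $G$-palindrome. If it were longer than $\ell$, its suffix of length $\ell$ would start in the stretch and would have an earlier $G$-occurrence at $i$. Hence $j-i<\ell$.

Now start from a position $j\geq a+(m+1)\ell$ of the stretch and pass repeatedly to the previous position with the same $n$-class. By \eqref{eq:sparse}, fewer than $m$ steps are possible. So the first occurrence of this class is greater than $j-m\ell$.

Apply Lemma~\ref{lem:simple} to the last $\ell$ letters of either half of the stretch. By the previous paragraph, the distinct classes so obtained have their first occurrences in the same half. Lemma~\ref{lem:new} gives a stretch in that half.
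\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Lemmas~\ref{lem:simple} and~\ref{lem:new}, applied to long prefixes of $\uu$, give stretches of arbitrarily large order. Take one and apply Lemma~\ref{lem:split} repeatedly until all orders are smaller than $Mn_0$. Each step divides the order by at most $M$, so we obtain arbitrarily many disjoint stretches of order less than $Mn_0$. Each of them contains the first occurrence of a factor shorter than $Mn_0$. There are only finitely many such factors, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lower}
If $\uu$ is almost $G$-rich and $\mu=\lceil\log_2\#G\rceil$, then $E^*(\uu)\geq1+2^{-2(\mu+2)^2}$.
\end{corollary}

\begin{proof}
Among more than $\#G$ $G$-occurrences of $x$, two are occurrences of the same word.
\end{proof}

\section{$G$-rich words obtained from weighted rich words}\label{sec:lift}

Let $A$ be a finite abelian group. A \textit{weight} is a monoid morphism $\chi:\A^*\to A$. The \textit{lift} of $\ww=w_0w_1\cdots$ is the word over $\A\times A$ whose $i$-th letter is $\bigl(w_i,\chi(w_0\cdots w_{i-1})\bigr)$. For $h\in A$, consider the morphism $(e,g)\mapsto(e,g+h)$ and the antimorphism
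$$
\Theta_h:(e,g)\mapsto\bigl(e,h-g-\chi(e)\bigr).
$$
These mappings form the generalized dihedral group $\Dih(A)$, of order $2\#A$.

The connection between partial sums and $G$-richness appears in \cite{PS3}. Controlling repetitions by the image of the period in a finite group goes back to work on Dejean's conjecture \cite{Pa}.

\begin{proposition}\label{prop:lift}
Let $\ww$ be a uniformly recurrent rich word. Suppose that for each $g\in A$, every prefix of $\ww$ occurs immediately after some prefix of weight $g$. Then the lift of $\ww$ is uniformly recurrent and $\Dih(A)$-rich.
\end{proposition}

\begin{proof}
Write $(x,g)$ for the lift of a finite word $x$ whose second coordinate starts at $g$. By the assumption, the factors of the lift are all $(x,g)$ with $x$ a factor of $\ww$ and $g\in A$. Moreover, each of them occurs in every lift of a sufficiently long prefix of $\ww$. This gives uniform recurrence.

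The language of $\ww$ is closed under reversal, as $\ww$ is uniformly recurrent and contains long palindromes. Since $\Theta_h(x,g)=(\widetilde x,h-g-\chi(x))$, the language of the lift is closed under $G=\Dih(A)$. The $G$-occurrences of $(x,g)$ are the occurrences of $x$ and $\widetilde x$ in $\ww$. A complete $G$-return word therefore has the form $(P,g')$ with $P$ a palindrome, and it is fixed by $\Theta_{2g'+\chi(P)}$. Theorem~\ref{thm:return} completes the proof.
\end{proof}

Two occurrences $i<j$ of a non-empty factor lift to equal words exactly when $\chi(w_i\cdots w_{j-1})=0$.

\begin{example}\label{ex:pd}
The period-doubling word, whose $n$-th letter ($n\geq1$) is the parity of the $2$-adic valuation of $n$, is rich, see \cite{PS3}. Give each letter the weight $1\in\Z/q\Z$, with $q$ odd. The prefix of length $2^k-1$ reappears with period $2^k$, so the lift is rich for the dihedral group of order $2q$. If $\delta$ has valuation $k$, the $n$-th and $(n+\delta)$-th letters differ whenever $n$ has valuation $k+1$. A factor of the lift repeated at distance $\delta$ is thus shorter than $2^{k+2}\leq4\delta/q$. The critical exponent is at most $1+4/q$.
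\end{example}

\section{A rich word without close repetitions of weight zero}\label{sec:word}

To improve on Example~\ref{ex:pd} we need a rich word in which every long factor is sparse. We use a substitution whose images describe a zigzag walk along a long track. Each level of the zigzag enlarges the scale by a factor $b$, while it only doubles the number of copies of a piece from a lower level. Richness is maintained by fresh letters placed at the turns, and the substitution reproduces these letters.

Fix a sufficiently large integer $t$ and put
$$
b=2^t,\qquad \rho=2^{t^2},\qquad d=2t^2,\qquad Z=\rho^2,\qquad W_j=b^{j+2},\qquad \sigma=3ZW_d.
$$

\subsection{A coloured zigzag}

For $0\leq j\leq d$ we define a walk $S_j$ with steps $\pm1$ on $[0,W_j]$, starting and ending at $0$.

The walk $S_0$ goes to $W_0$, turns, and goes back. Its turn has \textit{level} $0$ and is its \textit{centre}.

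For $j\geq1$, the first half of $S_j$ consists of \textit{rounds} $k=1,\dots,b-1$. In round $k$ the walk goes right from $k-1$ to $(b-k)W_{j-1}$, performs there a shifted copy of $S_{j-1}$, called the $k$-th \textit{child}, and continues left to $k$, where it turns. These $b-1$ turns have level $j$, and the last one is the centre of $S_j$. The second half retraces the first one.

Every turn in a second half is a mirror copy of a turn in the corresponding first half and keeps its level. A turn of $S_d$ which is not a mirror copy within any copy of any $S_j$ is called \textit{primary}. Each turn is thus a copy of a unique primary turn, its \textit{name}. Turns with the same name take place at the same point and in the same direction. The first turn is denoted by $\theta_0$. Only turns named $\theta_0$ take place at $W_d$.

A \textit{pass} is a maximal monotone part of $S_d$. The first and the last pass are \textit{outer}, and we assign them level $d+1$. Any other pass joins a turn of level $0$ with a turn of some level $j\geq1$. We assign it level $j$; its length is between $W_{j-1}$ and $W_j$.

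The ratios $\eta_j=|S_j|/W_j$ satisfy $\eta_0=2$ and $\frac32\eta_{j-1}\leq\eta_j\leq2\eta_{j-1}+4b$. They increase, and $\eta=\eta_d$ satisfies
\begin{equation}\label{eq:eta}
2^{1.1t^2}\leq(3/2)^d\leq\eta\leq5b\,2^d.
\end{equation}

\begin{lem}\label{lem:retrace}
Let $\theta,\theta'$ be successive primary turns. The part of $S_d$ from $\theta$ to $\theta'$, prolonged by one step straight past $\theta'$, retraces the part of $S_d$ immediately preceding $\theta$. The names of the turns passed on the way agree as well.
\end{lem}

\begin{proof}
If $\theta'$ ends round $k$ of a copy of $S_j$, then $\theta$ is the centre of the $k$-th child. After $\theta$, the walk retraces the first half of this child and then the approach to it. The approach came from $k-1$, whereas $\theta'$ takes place at $k$.

If $\theta'$ has level $0$, then $\theta$ is the turn just before it and ends a round $k\leq b-2$ of a copy of some $S_j$. The pass after $\theta$ goes to $(b-k)W_{j-1}$, whereas the pass before $\theta$ came from $(b-k+1)W_{j-1}$.
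\end{proof}

Let $K=\F_2^t$ and choose distinct vectors $\gamma_2,\dots,\gamma_{b-1}\in K$. Let $V'$ be the direct sum of $K$ and the $\F_2$-space with basis $\alpha_j,\beta_j$, where $j$ is taken modulo $5t$. Put $V=V'\oplus\langle\kappa\rangle$, so that $\dim V=11t+1$.

We give each turn a non-zero \textit{colour} in $V$. Turns of level $0$ get $\kappa$. The turn of level $j\geq1$ ending round $k$ gets
$$
\beta_j+\gamma_2\ \text{ if } k=1,\qquad
\gamma_k+\gamma_{k+1}\ \text{ if } 2\leq k\leq b-2,\qquad
\alpha_j\ \text{ if } k=b-1.
$$
Mirror copies keep their colour. The \textit{frame} of a pass is the sum of the colours of all turns before it.

\begin{lem}\label{lem:frames}
\begin{enumerate}
\item The frame of a pass of level at least $2$ belongs to $V'$.
\item Let two distinct passes of level at least $j_0\geq1$ cross the same unit interval. If all turns between them have level at most $j_0+5t-2$, then their frames are distinct.
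\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, the colours in a copy of $S_j$ add up to the colour $\zeta_j$ of its centre, where $\zeta_0=\kappa$ and $\zeta_j=\alpha_j$ for $j\geq1$. The turns of level $0$ before a pass of level at least $2$ belong to completed copies of $S_1$. This proves the first item.

For the second item, consider the passes of level at least $j_0$ which meet a copy of $S_j$, and compute frames from the beginning of this copy. The first and the last of them are its \textit{boundary} passes. For $j_0-1\leq j\leq\min(d,j_0+5t-2)$ we prove by induction:
\begin{enumerate}
\item[(a)] the frames lie in the span of $K$, $\zeta_{j_0-1},\dots,\zeta_j$ and $\beta_{j_0},\dots,\beta_j$;
\item[(b)] a frame without $\beta$-components has no $K$-component;
\item[(c)] distinct passes crossing the same unit interval have distinct frames.
\end{enumerate}
For $j=j_0-1$ there are only the boundary passes, with frames $0$ and $\zeta_j$.

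Let $j\geq j_0$. A pass in round $k$ of the first half has frame $v_k+\varphi$. Here $\varphi$ is its frame relative to the $k$-th child, $v_1=0$, and
$$
v_k=(k-1)\zeta_{j-1}+\beta_j+\gamma_k\qquad\text{for }k\geq2.
$$
A pass in the second half has the frame of its mirror image plus $\alpha_j$. By (a) and the bound on $j$, the vector $\varphi$ involves neither $\alpha_j$ nor $\beta_j$. This gives (a) and (b). It also reduces (c) to two passes in different rounds $k,k'\geq2$ of the first half.

The children occupy intervals with disjoint interiors. So one of the two passes, say the one in round $k'$, is a boundary pass of its child. Equality of the frames would give $\varphi\in\gamma_k+\gamma_{k'}+\{0,\zeta_{j-1}\}$ for the other pass, contrary to (b). This proves (c).

Successive copies of $S_j$ are separated by a turn of level greater than $j$. Hence the two passes of the statement meet one copy of $S_j$ with $j=\min(d,j_0+5t-2)$, and (c) applies.
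\end{proof}

\subsection{The substitution}

The alphabet has three kinds of letters:
\begin{itemize}
\item \textit{track letters} $a_1,\dots,a_\sigma$; we put $Q=a_1a_2\cdots a_\sigma$;
\item \textit{pins} $p_{i,\theta}$ and $q_{i,\theta}$, for $1\leq i\leq\sigma$ and each primary turn $\theta$;
\item a \textit{stub} $s(h)$ for each pin $h$.
\end{itemize}
We think of $a_i$ as the unit interval $[i-1,i]$. The track is divided into \textit{zones} of $Z$ consecutive letters. The \textit{palette} of $a_i$, and of its zone, is $c(i)=\lfloor(i-1)/Z\rfloor\bmod3$. Let $i^+\in\{1,\dots,\sigma\}$ be congruent to $i+Z$ modulo $\sigma$. Then $c(i^+)=c(i)+1$ in $\Z/3\Z$.

For a palette $c$, define an increasing map $\pi_c$ by $\pi_c(0)=0$, $\pi_c(W_d)=\sigma$ and
$$
\pi_c(u)=\bigl(3u+((c-1)\bmod3)\bigr)Z+Z/2\qquad\text{for integers }0<u<W_d.
$$
The latter points are midpoints of zones of palette $c-1$, and $|\pi_c(u)-3Zu|<3Z$.

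We now define a morphism $f$. To obtain $f(a_i)$, move the turns of $S_d$ by $\pi_{c(i)}$ and follow the resulting walk on the track. Write the corresponding track letter at each step, and write $p_{i,\theta}\,q_{i,\theta}\,p_{i,\theta}$ at each turn named $\theta$. The word $f(a_i)$ begins with $Qp_{i,\theta_0}$ and contains $a_1$ only as its first and last letter.

Next let $p=p_{i,\theta}$ and $q=q_{i,\theta}$, and let $T$ be the prefix of $f(a_i)$ preceding the first $p$. Put
\begin{equation}\label{eq:stubs}
f\bigl(s(p_{i,\theta})\bigr)=T\,p\,\widetilde T,\qquad
f\bigl(s(q_{i^+,\theta})\bigr)=T\,pqpqp\,\widetilde T.
\end{equation}
We say that the pins $p_{i,\theta}$ and $q_{i^+,\theta}$, their stubs, and the letter $a_i$ have \textit{home} $i$. For a pin $h$ with home $i$ put
$$
f(h)=a_1\cdots a_{i-1}\,s(h)\,a_{i-1}\cdots a_1.
$$

Images of letters are called \textit{blocks}. Images of pins are \textit{short} blocks and the others are \textit{long}. Every block is a palindrome of odd length. For each letter $e$, the word $f^2(e)$ begins with $a_1$. Also $f(a_1)$ begins with $a_1$, and $f^3(a_1)$ contains all letters. Hence $f$ is primitive and has a uniformly recurrent fixed point $\ww=\lim f^n(a_1)$.

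\begin{lem}\label{lem:sync}
For each $n\geq0$, the images of the letters under $f^n$ are distinct and form a prefix code. For any word $v$ and letter $e$, each occurrence of $f^n(e)$ in $f^n(v)$ is the image of an occurrence of $e$ in $v$.
\end{lem}

\begin{proof}
Let $n=1$. A short block contains no pin, and it contains a stub which occurs in no other block. A long block of home $i$ begins with $Qp_{i,\theta_0}$. This word occurs in $f(v)$ only at the beginning of such a block. Indeed, $p_{i,\theta_0}$ occurs only in these blocks, always after at least $\sigma$ letters of the block, and $a_1$ occurs only at their ends.

By \eqref{eq:stubs}, the image of a stub of home $i$ has a mismatch with $f(a_i)$. The first mismatch is at a different place for each such stub. Both claims follow for $n=1$.

A composition of prefix codes is a prefix code. Consider an occurrence of $f^n(f(e))$ in $f^n(f(v))$. By induction, the image of each letter of $f(e)$ comes from the same letter in $f(v)$. So the occurrence comes from an occurrence of $f(e)$ in $f(v)$, and the case $n=1$ applies.
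\end{proof}

Put $N=3Z|S_d|=\eta\sigma$ and $\lambda_n=\max_e|f^n(e)|$.

\begin{lem}\label{lem:lengths}
We have $|f(a_i)|\geq N/2$, $\lambda_1\leq2N$ and $|f^n(a_i)|\geq\lambda_n/2$ for all $i$ and $n$.
\end{lem}

\begin{proof}
Let $X$ be the word of length $N$ obtained from $S_d$ by the map $u\mapsto3Zu$, without writing pins. There are at most $|S_d|/b^2$ turns. So the Parikh vectors of $X$ and $f(a_i)$ differ by at most $(6Z+3)|S_d|/b^2\leq3N/b^2$ in the $\ell^1$-norm. The image of a stub of home $i$ has at most two letters in excess of the Parikh vector of $f(a_i)$. A short block has length less than $2\sigma\leq N/b^2$. This gives the first two claims.

The last claim holds for $n=0$. If it holds for $n$, then $\Lambda=|f^n(X)|\geq N\lambda_n/2$. Hence $|f^{n+1}(a_i)|\geq(1-6/b^2)\Lambda$ and $\lambda_{n+1}\leq(1+8/b^2)\Lambda$, so it holds for $n+1$.
\end{proof}

\subsection{Richness of the fixed point}

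We say that a pin \textit{imitates} every track letter and every pin with a larger home. A stub of home $i$ imitates $a_i$. The next lemma says that the image of such a letter agrees with the image of the imitated letter until a characteristic palindrome is completed.

\begin{lem}\label{lem:imitate}
For each $n\geq0$ and each pin or stub $h$, there is a factorization $f^n(h)=YC\widetilde Y$, with $C=C_n(h)$ a non-empty palindrome, such that
\begin{enumerate}
\item for any word $v$, each occurrence of $C$ in $f^n(v)$ is central in the image of a letter $h$ of $v$;
\item if $h$ imitates $e$, then $YC$ without its last letter is a prefix of $f^n(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C_0(h)=h$, and let $n\geq1$.

If $h$ is a pin of home $i$, put $C_n(h)=C_{n-1}(s(h))$. The letter $s(h)$ occurs only at the centre of the block $f(h)$, which gives the first item. If $h$ imitates $e$, then $f(e)$ begins with $a_1\cdots a_i$, which gives the second one.

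Let $h$ be a stub of home $i$. The central letter of $f(h)$ is a pin $p=p_{i,\theta}$. In all blocks, $p$ has only two possible neighbours, namely $q_{i,\theta}$ and the track letter next to the turn $\theta$. Denote them by $x$ and $y$ so that the centre of $f(h)$ is $xpx$. This factor occurs nowhere else in any block. The words $f(h)$ and $f(a_i)$ agree up to and including this $p$, after which $f(a_i)$ continues with $y$.

Let $U$ be the prefix of $f^{n-1}(x)$ ending at its first mismatch with $f^{n-1}(y)$, and put
$$
C_n(h)=\widetilde U\,f^{n-1}(p)\,U.
$$
The second item is clear. By Lemma~\ref{lem:sync}, an occurrence of $C_n(h)$ in $f^{n-1}(f(v))$ is centred at the image of a letter $p$ of $f(v)$. Neither neighbour of this letter can be $y$, so it is the centre of a block $f(h)$.
\end{proof}

\begin{proposition}\label{prop:rich}
The word $\ww$ is rich.
\end{proposition}

\begin{proof}
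We show by induction that $f^n(Q)$ is rich. This is clear for $n=0$. Assume it for $n$, and put $F=f^n$, $E_i=f(a_i)$ and $\Omega=E_\sigma E_{\sigma-1}\cdots E_1$. As $F(\Omega)$ is the reversal of $f^{n+1}(Q)$, it suffices to show that $F(\Omega)$ is rich. We use two observations.

\begin{description}
\item[Claim 1.] \textit{Let $h$ be a pin which does not occur in $v$ and imitates $e$. If $F(ve)$ is rich, then so is $F(vh\widetilde v)$.}

Write $F(h)=YC\widetilde Y$ as in Lemma~\ref{lem:imitate}. The proper prefixes of $F(v)YC$ are prefixes of $F(ve)$, and $C$ occurs only once in $F(v)YC$. So this word is rich, and Lemma~\ref{lem:reflect} applies.

\item[Claim 2.] \textit{If $X=F(E_\sigma)$ is rich, then so is $XX$.}

Let $U$ be the prefix of $F(a_1)$ ending at its first mismatch with $F(a_2)$. The word $X$ ends with $F(a_2a_1)$. For a non-empty proper prefix $y$ of $U$, the word $Xy$ therefore ends with the palindrome $\widetilde yF(a_1)y$. This palindrome occurs only once, because by Lemma~\ref{lem:sync} the word $F(a_1)$ occurs in $Xy$ only at the two ends of $X$.

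By Lemma~\ref{lem:reflect}, it remains to check that $\widetilde UU$ occurs in $XX$ only at the centre. For $n=0$ it is the word $a_1a_1$, and this is clear. Let $n\geq1$ and $p=p_{1,\theta_0}$. Since $p$ imitates $p_{2,\theta_0}$, the word $U$ begins with $f^{n-1}(Q)YC$, where $f^{n-1}(p)=YC\widetilde Y$. By Lemmas~\ref{lem:imitate} and~\ref{lem:sync}, an occurrence of $\widetilde UU$ in $XX$ is centred at the image of a factor $p\widetilde QQp$ of $f(E_\sigma E_\sigma)$. As $E_\sigma$ contains no stubs, this factor marks a boundary between two blocks $f(a_1)$. But $a_1a_1$ occurs only once in $E_\sigma E_\sigma$.
\end{description}

We go through the first occurrences of pins in $\Omega$ from left to right. For each prefix $vh$ ending with such an occurrence, we show that $F(vh\widetilde v)$ is rich.

For the first pin we have $v=Q$. The word $F(Qa_{\sigma-1})$ is rich by Lemmas~\ref{lem:sync} and~\ref{lem:reflect}, so Claim~1 applies. Now let $vh$ have been treated and let $v'h'$ be the next such prefix. By Claim~1, we need a letter $e$ imitated by $h'$ for which $F(v'e)$ is rich.
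\begin{itemize}
\item If $h=p_{i,\theta}$, then $v'=vh$. We take for $e$ the last letter of $v$, a track letter.
\item If $h=q_{i,\theta}$ is not the central letter of $E_i$, then $h'$ belongs to the next primary turn. By Lemma~\ref{lem:retrace}, $v'e$ is a prefix of $vh\widetilde v$ for a track letter $e$.
\item If $h$ is the central letter of $E_i$ and $1<i<\sigma$, then $v'=E_\sigma\cdots E_iQ$ and $h'=p_{i-1,\theta_0}$. For $e=p_{i+1,\theta_0}$, the word $v'e$ is a prefix of $vh\widetilde v$.
\item If $h$ is the central letter of $E_\sigma$, then $vh\widetilde v=E_\sigma$, $v'=E_\sigma Q$ and $h'=p_{\sigma-1,\theta_0}$. By Claim~2 we may take $e=p_{\sigma,\theta_0}$.
\end{itemize}
The last pin treated is the central letter of $E_1$. For it, $\Omega$ is a prefix of $vh\widetilde v$.
\end{proof}

\subsection{Weights of repetitions}

For each palette $c$, let $V_c$ be a copy of $V$, with subspace $V'_c$. Let $\theta^{(c)}\in V_c$ denote the colour of the turn $\theta$. We define a weight $\cc$ with values in the space $\langle\varepsilon\rangle\oplus V_0\oplus V_1\oplus V_2$, of dimension $33t+4$ over $\F_2$. Put
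$$
\cc(p_{i,\theta})=\varepsilon+\theta^{(c(i)+1)}
$$
and, with $\theta_*$ denoting the centre of $S_d$,
\begin{equation}\label{eq:rules}
\cc(q_{i^+,\theta})=\cc(p_{i,\theta}),\qquad \cc(s(h))=\cc(h),\qquad \cc(a_i)=\cc(q_{i,\theta_*}).
\end{equation}
In particular, $\cc(q_{i,\theta})=\varepsilon+\theta^{(c(i))}$. Over $\F_2$, a palindrome of odd length has the weight of its central letter. Thus \eqref{eq:rules} gives $\cc\circ f=\cc$.

We view $\ww=f(\ww)$ as a walk on the track with three kinds of turns:
\begin{itemize}
\item \textit{junctions} between successive blocks, which are turns at $0$ and have weight $0$;
\item stubs, where a stub of home $i$ is a turn at $i-1$;
\item \textit{clusters} of pins, which have the form $pqp$ except at the centres of the blocks \eqref{eq:stubs}.
\end{itemize}
All turns other than junctions have $\varepsilon$-component $1$. In a long block of home $i$, a cluster $pqp$ at a turn named $\theta$ has weight $\varepsilon+\theta^{(c(i))}$, and a pass of level $j\leq d$ has length between $ZW_{j-1}$ and $6ZW_j$. The passes of a short block of home $1$ are empty.

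\begin{lem}\label{lem:local}
Any six consecutive letters of $\ww$ include a track letter, and any nine include two letters of the same pass. Let $v$ be a factor of $\ww$ with $|v|\leq Z/4$.
\begin{enumerate}
\item If $v$ contains a stub of home $i$, then all its other letters are track letters of palette $c(i)$ or $c(i)-1$.
\item If $v$ contains a pin, then it consists of pins of one cluster and track letters of one palette $c'$. The two pins $p=p_{i,\theta}$, $q=q_{i,\theta}$ associated with this cluster have weights which are linearly independent modulo $H=\langle\varepsilon\rangle\oplus V'_{c'}$.
\end{enumerate}
\end{lem}

\begin{proof}
A cluster is at distance more than $Z$ from all other turns. Two successive stubs are either separated by a long block or lie in adjacent short blocks, whose homes differ by at least $Z$. So their distance is at least $Z$. This gives the first sentence.

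The track letters within distance $Z/4$ of a stub of home $i$ have indices in $[i-Z/4,i)$, unless $v$ contains a junction. In that case $i$ and all the indices are at most $Z/4$. This proves the first item.

A cluster is located at the middle of a zone of palette $c'=c(i)-1$, or at $\sigma$. In the first case, $\cc(p)$ and $\cc(q)$ have non-zero components in $V_{c'+2}$ and $V_{c'+1}$, respectively. In the second case $\theta=\theta_0$, and these weights involve two different copies of $\kappa$.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $zy$ be a factor of $\ww$ with prefix $y$, where $z$ is non-empty,
$$
9\leq|y|\leq18N\qquad\text{and}\qquad|zy|\leq20\rho|y|.
$$
If $\cc(z)=0$, then $z$ has the same Parikh vector as $f(pqpq)$ for some $p=p_{i,\theta}$, $q=q_{i,\theta}$.
\end{proposition}

\begin{proof}
Fix an occurrence of $zy$. The blocks meeting it are the images of the letters of a factor of $\ww$. Since $|zy|\leq360\rho N$, this factor has at most $720\rho+2$ track letters. Its length is therefore at most $Z/4$, and Lemma~\ref{lem:local} applies to it.

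A factor without pins lies in one pass, or within two outer passes and at most five short blocks between them. By \eqref{eq:eta},
\begin{equation}\label{eq:nopin}
\text{if $y$ contains no pin, then }|y|\leq12\sigma\text{ and }|zy|<N/2.
\end{equation}

\medskip\noindent\textbf{Choice of a straight factor.}
Let $x$ be a longest factor of $y$ lying in a single pass. Then $|x|\geq2$. If $y$ contains a pin, we choose $x$ in the same block as a pin of $y$. This is possible: if $y$ leaves the block of that pin, it contains a whole outer pass of the block, and no pass is longer. Turns can be recognized from the letters, so these properties hold for both occurrences of $y$. We claim that
\begin{equation}\label{eq:straight}
|zy|\leq2^{4t^2}|x|.
\end{equation}

If $|x|=\sigma$, then $|y|\leq18\eta|x|$. Otherwise $y$ contains no whole outer pass and meets at most seven blocks. Cut it at the junctions and at the centres of blocks into at most $14$ parts. A part containing no whole pass of a long block has length at most $2|x|+5$. In any other part, let $j$ be the highest level of a whole pass. Then $|x|\geq ZW_{j-1}$, and the whole passes of the part belong to one copy of $S_j$. This copy takes at most $6Z|S_j|\leq6b\eta|x|$ letters. In all cases $|y|\leq100b\eta|x|$, and \eqref{eq:straight} follows from \eqref{eq:eta}.

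Let $x_1,x_2$ be the two corresponding copies of $x$, and let $B_1,B_2$ be their blocks. The word from the beginning of $x_1$ to the beginning of $x_2$ is a conjugate of $z$. It describes a closed walk, so each track letter occurs in it an even number of times. Thus \textit{the weights of the turns between $x_1$ and $x_2$ add up to zero}. The number of these turns is even, because $x_1$ and $x_2$ have the same direction. The $\varepsilon$-component now shows that \textit{the number of junctions between $x_1$ and $x_2$ is even}.

We record two consequences of \eqref{eq:straight}.
\begin{enumerate}
\item[(A)] Consider two distinct passes of a word $f(a_i)$, each containing $x$ or $\widetilde x$. Suppose that they are separated by an even number of turns and by at most $|zy|$ letters. Then their frames are distinct.

Indeed, let $j_0$ be the smaller of their levels, and let $j$ be the highest level of a turn between them. A whole pass of level $j$ lies between them, so $ZW_{j-1}\leq2^{4t^2}\cdot6ZW_{j_0}$. Hence $j\leq j_0+4t+2$, and Lemma~\ref{lem:frames} applies.

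\item[(B)] If $B_1\neq B_2$ and $B_k$ is long, then $x_k$ lies in a pass of level at least $2$.

Otherwise $zy$ contains a whole outer pass and $\sigma\leq2^{4t^2}\cdot6ZW_1$, which is false.
\end{enumerate}

Let $v$ be the factor of $\ww$ whose image runs from $B_1$ to $B_2$.

\begin{description}
\item[Case 1:] \textit{the centre of the image of a stub lies between $x_1$ and $x_2$.}
Let $i$ be the home of the stub. The weight of the central cluster has a non-zero component in $V_{c(i)+1}$. By Lemma~\ref{lem:local}, no other turn between $x_1$ and $x_2$ has such a component. This is a contradiction, and we exclude this case from now on.

\item[Case 2:] \textit{$B_1=B_2$.}
The two passes of a short block have opposite directions, so the block is long. It is either a word $f(a_i)$, or $x_1$ and $x_2$ lie in the same half of it, which is a prefix or a suffix of a word $f(a_i)$. Their passes have equal frames, contrary to (A).

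\item[Case 3:] \textit{$B_1\neq B_2$ and $v$ contains no pin.}
The number $|v|-1$ of junctions is even, so $|v|\geq3$. As Case~1 is excluded, the inner letters of $v$ are track letters. By \eqref{eq:nopin}, $y$ contains a pin. By the choice of $x$, the first and last letters of $v$ have the same home $i$. Between them, the walk described by $v$ can turn only at $0$. So the inner letters form the word $a_{i-1}\cdots a_1a_1\cdots a_{i-1}$. Then $|v|$ is even, a contradiction.

\item[Case 4:] \textit{$v$ contains a pin, and both $B_1$ and $B_2$ are long.}
Then $v$ contains a whole cluster. Take $p$, $q$ and $H$ from Lemma~\ref{lem:local}. By (B) and Lemma~\ref{lem:frames}, each long block contributes an element of $H$ to the sum of the weights between $x_1$ and $x_2$. The short blocks together contribute the weight of the cluster, which is $\cc(p)$ or $\cc(q)$. The sum is not zero, a contradiction.

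\item[Case 5:] \textit{$B_1\neq B_2$ and one of them is short.}
By the choice of $x$, the word $y$ contains no pin. By \eqref{eq:nopin}, $v$ consists of consecutive pins of one cluster and at most one adjacent track letter. As in Case~4, the image of the track letter contributes an element of $H$. Hence each of the stubs $s(p)$ and $s(q)$ occurs an even number of times between $x_1$ and $x_2$.

These two stubs alternate and there are at most five of them, so their total number is $0$ or $4$. They also alternate with junctions, whose number is positive and even. So there are four stubs and four junctions.

The remaining turns between $x_1$ and $x_2$ are even in number and have total weight zero. They lie in the long block, between a pass containing $x$ and an outer pass. By (A), there are none. The closed walk from $x_1$ to $x_2$ therefore has exactly the turns of $f(pqpq)$, in the same cyclic order, and the Parikh vectors agree.\qedhere
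\end{description}
\end{proof}

\section{The repetition threshold of $G$-rich words}\label{sec:main}

The exception in Proposition~\ref{prop:weights} is a square, and so it is invisible modulo $2$. We remove it by working modulo $4$.

\begin{proposition}\label{prop:final}
Let $r$ be sufficiently large, $t=\lfloor(r-4)/33\rfloor$ and $A=(\Z/4\Z)^r$. There is a weight $\chi$ with values in $A$ such that $\ww$ satisfies the assumptions of Proposition~\ref{prop:lift} and has the following property. If $i<j$ are occurrences of a factor $x$ with $|x|\geq12$ and $j-i\leq2^{t^2}|x|$, then $\chi(w_i\cdots w_{j-1})\neq0$.
\end{proposition}

\begin{proof}
The values of $\cc$ on the pins $p_{i,\theta}$ span a space of some dimension $r'\leq r$, and there are more than $r$ such pins. Choose $r'$ of them whose weights form a basis. Add $r-r'$ new independent vectors to the weights of $r-r'$ others, one to each, and extend by \eqref{eq:rules}. We obtain an $f$-invariant weight $\chi'$ onto $\F_2^r$ which has $\cc$ as a projection.

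Let $\chi$ be a weight with values in $A$ which reduces to $\chi'$ modulo $2$. Each $\chi\circ f^n$ has the same reduction, and this sequence of weights is eventually periodic. Replacing $\chi$ by one of its terms, we may assume that $\chi\circ f^k=\chi$ for some $k\geq1$.

Let $A_0$ be the set of those $g\in A$ for which every prefix of $\ww$ occurs immediately after a prefix of weight $g$. It contains $0$ and is closed under addition, so it is a subgroup. If $Pa_1$ is a prefix of $\ww$, then so are all the words $f^{kn}(P)f^{kn}(a_1)$, whence $\chi(P)\in A_0$. This applies to $P=f^2(P')$ for every prefix $P'$. Taking differences, we get $\chi(f^2(e))\in A_0$ for all letters $e$. These elements generate $A$ modulo $2$, so $A_0=A$. Together with Proposition~\ref{prop:rich}, this verifies the assumptions of Proposition~\ref{prop:lift}.

Now let $x$, $i$, $j$ be as in the statement, and recall that $\rho=2^{t^2}$. Take the largest $n$ with $|x|\geq12\lambda_n$. Then $|x|<24N\lambda_n$. In the decomposition $\ww=f^n(\ww)$, the occurrence of $x$ at $i$ covers at least $|x|/\lambda_n-2$ whole images of letters. In particular, it covers the image of a factor $y$ with
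$$
|y|=\Bigl\lceil\frac{3|x|}{4\lambda_n}\Bigr\rceil,\qquad 9\leq|y|\leq18N.
$$
By Lemma~\ref{lem:sync}, the corresponding copy of $f^n(y)$ in the occurrence at $j$ also comes from an occurrence of $y$. We obtain a factor $zy$ with prefix $y$ such that $f^n(z)$ is a conjugate of $w_i\cdots w_{j-1}$. Lemmas~\ref{lem:lengths} and~\ref{lem:local} give
$$
|z|\leq\frac{12(j-i)}{\lambda_n}+6\leq16\rho|y|+6,
$$
so Proposition~\ref{prop:weights} applies.

If $\cc(z)\neq0$, then $\chi(f^n(z))$ is non-zero already modulo $2$. Otherwise $\chi(f^n(z))=2\chi(f^{n+1}(pq))$. Since $\cc(pq)\neq0$, the element $\chi(f^{n+1}(pq))$ has an odd coordinate, and its double is non-zero.
\end{proof}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every group $G$, every almost $G$-rich word $\uu$ satisfies
$$
E^*(\uu)\geq1+2^{-2(\lceil\log_2\#G\rceil+2)^2}.
$$
\item For every sufficiently large $r$, there are a group $G\cong\Dih\bigl((\Z/4\Z)^r\bigr)$ of order $2^{2r+1}$ and a uniformly recurrent $G$-rich word $\uu$ such that
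$$
E(\uu)\leq1+2^{-r^2/1100}.
$$
\end{enumerate}
In particular, \eqref{eq:main} holds for all sufficiently large $m$.
\end{thm}

\begin{proof}
The first item is Corollary~\ref{cor:lower}.

Let $\uu'$ be the lift of $\ww$ for the weight of Proposition~\ref{prop:final}. It is uniformly recurrent and $G$-rich for $G=\Dih(A)$. Any two occurrences in $\uu'$ of a factor $x$ with $|x|\geq12$ are at distance greater than $2^{t^2}|x|$.

To remove the short repetitions, let the $i$-th letter of $\uu$ be the factor of $\uu'$ of length $12$ starting at $i$. The group $G$ acts on these new letters. For $n\geq1$, factors of $\uu$ of length $n$ correspond to factors of $\uu'$ of length $n+11$, and the correspondence respects occurrences and the action of $G$. Thus $\uu$ is uniformly recurrent, and it is $G$-rich by Theorem~\ref{thm:return}. Two occurrences of any non-empty factor $x$ of $\uu$ are at distance greater than $2^{t^2}|x|$. Hence $E(\uu)\leq1+2^{-t^2}$, and $t^2\geq r^2/1100$ for large $r$.

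For \eqref{eq:main}, take $r=\lfloor(\log_2m-1)/2\rfloor$.
\end{proof}

The same word shows that Theorem~\ref{thm:cluster} is sharp, up to the constant in the exponent, already for classical richness.

\begin{corollary}\label{cor:classical}
Let $\varrho(m)$ be the infimum of the numbers $\varrho$ with the following property: every infinite rich word has arbitrarily long factors $x$ which occur $m$ times in a factor of length at most $\varrho|x|$. For all sufficiently large $m$,
$$
2^{(\log_2m)^2/5000}\leq\varrho(m)\leq2^{2(\log_2m+4)^2}.
$$
\end{corollary}

\begin{proof}
For the upper bound, use Theorem~\ref{thm:cluster} with $G=\{{\rm Id},R\}$ and $\mu=\lceil\log_22m\rceil$. For the lower bound, take the largest $r$ with $4^r<m$. Among $m$ occurrences of a factor in $\ww$, two follow prefixes of equal weight, and Proposition~\ref{prop:final} applies.
\end{proof}

\section{Open problems}

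Theorem~\ref{thm:main} gives the order of $\log(\RT(m)-1)$. It does not give the constant, and its second item concerns one family of groups acting on large alphabets.

\begin{enumerate}
\item Does $\log_2(\RT(m)-1)/(\log_2m)^2$ have a limit, and what is its value?
\item Our construction needs elements of order $4$ only in Case~5 of Proposition~\ref{prop:weights}. If $G$ is generated by commuting involutive antimorphisms, is $E^*(\uu)-1$ bounded below by a fixed negative power of $\#G$?
\item Can the bound $1+4/q$ of Example~\ref{ex:pd} be improved to a quasi-polynomial one for ordinary dihedral groups? What happens for other finite Coxeter groups?
\item What is the least critical exponent of a word over $k$ letters which is $G$-rich for some group $G$?
\end{enumerate}

\end{document}
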